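\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\W{\mathcal{W}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}
\def\Jr{J_{\mathrm{rad}}}
\def\dist{\mathrm{dist}}
\def\d{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\ }

\begin{document}

\title[Nonlocal invasions among random obstacles]{Huygens' principle for nonlocal bistable invasions among random obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a bistable equation with nonlocal dispersal outside a random closed set of obstacles in $\R^N$, $N\ge2$, for any quasi-Euclidean distance. Parts of such a landscape may never be invaded. We prove that, if the landscape is stationary, ergodic and sufficiently porous, invasions have a deterministic asymptotic shape. If it is also isotropic, every initial region grows according to Huygens' principle with a deterministic speed. This applies to Poisson obstacles of arbitrary shape at low density, and to large Poisson balls at any density below the percolation threshold. In the plane there is no invasion above this threshold. The proof rests on an estimate valid for every obstacle set: a solution that increases in time from zero amplifies perturbations by at most $e^{C\sqrt t}$. We also prove a conjecture of Brasseur and Coville comparing the Euclidean and geodesic distances.
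\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bistable reaction-diffusion equations describe a population that declines when it is rare and grows above a threshold. In a homogeneous habitat it advances with the speed $c$ of a planar travelling wave. Berestycki, Hamel and Matano \cite{BHM} showed that a front passes a compact obstacle $K$ without losing speed, although it may leave a region near $K$ uninvaded for ever. Brasseur and Coville \cite{BC} obtained the corresponding result for long range dispersal, that is, for
\begin{equation}\tag{P}\label{P}
\partial_tu=Lu+f(u)\ \text{ in }\Omega:=\R^N\setminus K,\qquad Lu(x):=\int_\Omega J(\delta(x,y))\,(u(y)-u(x))\d y,
\end{equation}
where $\delta$ is the distance as perceived by the species. The invasion is complete when $K$ is convex \cite{BCHV,BC,QLS}, but not in general \cite{BC0}. For other models with one obstacle, see \cite{GHS,HHV,Sheng}.

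One obstacle cannot change the speed. To see the geometry act on the propagation at large scales, the obstacles must have positive density. Periodic perforations were studied, for the Laplacian, by Ducasse and Rossi \cite{DR}. Here we let $K$ be random, and we ask whether the invasion still has a speed and which law it follows.

The known results on fronts in random media mostly concern random reactions in the whole space. For dimension one, see \cite{NR,Zbist}. In higher dimensions, Lin and Zlato\v{s} \cite{LZ} proved a shape theorem for ignition reactions when $N\le3$, and homogenization when the shape has no corners. Zhang and Zlato\v{s} \cite{ZZ} removed the latter condition under a finite range of dependence, following a method of Armstrong and Cardaliaguet \cite{AC}. The results of \cite{LZ} extend to other equations, provided solutions converge to $1$ behind a transition zone of sublinear width. This fails among obstacles. Fischer and Ingmanns \cite{FI1,FI2} recently treated impenetrable obstacles for forced geometric motions, in particular sparse Poisson obstacles in the plane. Their unknown is an interface rather than a density. We know of no earlier shape theorem for \eqref{P}, or for its local analogue, in a randomly perforated domain.

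The difficulty is the following. Obstacles create pockets, each of which may carry several stable states. A solution that starts with some pockets filled is not dominated by any time shift of a solution that leaves them empty. Moreover, a pocket may be arbitrarily close to tipping over. The filling of one pocket can then trigger the next, and such an avalanche could in principle overtake the front and accelerate it. We rule this out by proving that, whatever the obstacles, an increasing solution is almost linearly stable wherever it moves slowly.

\subsection{Biological motivation}
Habitats are usually broken up by many ponds, fields or buildings, and only the statistics of these barriers are known. Our results say that a single number, the speed $c_*$, then predicts the range of an invading species from its initial range. This number depends neither on the sample of the landscape nor on which refuges were occupied at the start.

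\subsection{Notations and definitions}
Throughout, $N\ge2$. We write $B_r(x)$ for open Euclidean balls, $B_r:=B_r(0)$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the scalar product and norm of $L^2$.

\begin{de}
A \emph{landscape} is a closed set $K\subset\R^N$ together with a symmetric Borel function $\delta:\Omega\times\Omega\to[0,\infty]$ such that $\delta(x,y)\ge|x-y|$, with equality if $[x,y]\subset\Omega$.
\end{de}

This includes the quasi-Euclidean distances of \cite{BC}, in particular the Euclidean distance and the geodesic distance of $\Omega$. We set $k(x,y):=J(\delta(x,y))$, with $J(\infty)=0$, and $\mathcal J(x):=\int_\Omega k(x,y)\d y$. Solutions of \eqref{P} are $C^1$ curves with values in the Banach space of bounded Borel functions on $\Omega$, and they satisfy $0\le u\le1$. Statements about solutions concern points of $\Omega$ only. The super-level sets are $E_\lambda(t):=\{x\in\Omega;\ u(t,x)\ge\lambda\}$.

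Given $R>0$ and a site $i\in\Z^N$, let $Q_i^a:=Ri+[-aR/2,aR/2)^N$ and $Q_i:=Q_i^1$. The site $i$ is \emph{clean} if $K$ does not meet the closure of $Q_i^4$, and \emph{dirty} otherwise. Sites are \emph{adjacent} if $|i-j|_\infty=1$. Connectedness refers to this relation unless we specify nearest neighbours. Given $\mu\in(0,1)$, a finite connected set $\Gamma\subset\Z^N$ is \emph{deficient} if it has fewer than $\mu|\Gamma|$ clean sites.

\begin{de}
A random landscape, with $k$ jointly measurable, is \emph{$(R,\mu)$-porous} if its law is invariant and ergodic under the translations of $R\Z^N$ and if, for some $C>0$ and all $n$,
\[
\P\big(\text{there is a deficient set }\Gamma\ni0\text{ with }|\Gamma|\ge n\big)\le Ce^{-n/C}.
\]
It is \emph{isotropic} if its law is invariant under rotations.
\end{de}

\subsection{Assumptions}
We always assume that
\begin{gather}
J\ge0\text{ is Lipschitz},\quad J(0)>0,\quad \mathrm{supp}\,J\subset[0,1],\quad \int_{\R^N}\Jr=1,\label{HJ}\\
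\begin{cases}
f\in C^{1,1}([0,1]),\ f(0)=f(\theta)=f(1)=0,\ f<0\text{ in }(0,\theta),\ f>0\text{ in }(\theta,1),\\
f'(0)<0,\ f'(\theta)>0,\ f'(1)<0,\ \max f'<1,
\end{cases}\label{Hf}
\end{gather}
where $\Jr(x):=J(|x|)$ and $\theta\in(0,1)$. As in \cite{BC}, we also assume that there are $c>0$ and an increasing function $\phi$ with
\begin{equation}\label{wave}
c\phi'=J_1*\phi-\phi+f(\phi)\ \text{ in }\R,\qquad\phi(-\infty)=0,\quad\phi(+\infty)=1,
\end{equation}
where $J_1$ is the one-dimensional marginal of $\Jr$. This holds when $\int_0^1f>0$, see \cite{BFRW,Chen,BC}. Then $\phi\in C^2$ and $\phi'$ is bounded. Also $\phi'>0$: at a zero of $\phi'$ the differentiated equation gives $J_1*\phi'=0$, so the zero set is open and closed.

We assume no regularity of $K$ and no connectedness of $\Omega$. We do not need the $J$-covering property or the condition $\max f'<\inf\mathcal J$ of \cite{BC}.

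\section{Main results}

\subsection{Asymptotic shape and Huygens' principle}

\begin{theo}[Asymptotic shape]\label{T:shape}
For every $\mu\in(0,1)$ there is $R_0=R_0(N,J,f,\mu)$ with the following property. For every $(R,\mu)$-porous landscape with $R\ge R_0$, there are a deterministic compact convex neighbourhood $\W$ of the origin, a deterministic $\lambda_*\in(\theta,1]$, and a random steady state $u_\infty$ of \eqref{P} with $\operatorname{ess\,sup}u_\infty=\lambda_*$, such that the following holds almost surely. There is $r_*<\infty$ such that every solution whose initial datum has bounded support and equals $1$ in $B_{r_*}$ satisfies, as $t\to\infty$:
\begin{enumerate}
\item[(i)] $u(t,\cdot)\to0$ uniformly outside $(1+\eta)t\W$, exponentially fast, for every $\eta>0$;
\item[(ii)] $t^{-N}\int_{t\W\cap\Omega}(u_\infty-u(t,\cdot))_+\to0$;
\item[(iii)] $t^{-1}E_\lambda(t)\to\W$ in the Hausdorff distance, for every $\lambda\in(0,\lambda_*)$.
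\end{enumerate}
\end{theo}

\begin{theo}[Huygens' principle]\label{T:huy}
Suppose in addition that the landscape is isotropic. Then $\W=\overline{B_{c_*}}$ for some $c_*>0$, and the following holds almost surely. Let $\O\subset\R^N$ be any nonempty open set, let $u_n$ be the solution with initial datum $\mathbf 1_{n\O}$, let $t>0$ and let $X\subset\R^N$ be compact. Then, as $n\to\infty$:
\begin{enumerate}
\item[(i)] if $\dist(\cdot,\O)>c_*t$ on $X$, then $u_n(nt,\cdot)\to0$ uniformly in $nX$, exponentially fast;
\item[(ii)] if $\dist(\cdot,\O)<c_*t$ on $X$, then $n^{-N}\int_{nX\cap\Omega}(u_\infty-u_n(nt,\cdot))_+\to0$, and every point of $nX$ is within $o(n)$ of $\{u_n(nt,\cdot)\ge\lambda\}$, for every $\lambda<\lambda_*$.
\end{enumerate}
\end{theo}

The set $\O$ need not be bounded or convex. For example, planar interfaces move with speed $c_*$, and uninvaded regions close up at that speed.

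\subsection{Poisson landscapes}
The \emph{Boolean model} of intensity $\rho$ is the union of independent, identically distributed compact grains placed at the points of a Poisson process of intensity $\rho$. Let $\rho_c$ be the critical intensity for the percolation of unit balls.

\begin{theo}\label{T:poisson}
Let $\delta$ be the Euclidean or the geodesic distance.
\begin{enumerate}
\item[(i)] Let $K$ be a Boolean model whose grains lie in a fixed ball and have a rotation invariant law. If $\rho$ is small enough, the conclusions of Theorems~\ref{T:shape} and~\ref{T:huy} hold with $\lambda_*=1$. Moreover $c_*\to c$ as $\rho\to0$.
\item[(ii)] Let $K=rK_1$, where $K_1$ is the Boolean model of unit balls with any intensity $\rho<\rho_c$. If $r$ is large enough, these conclusions hold with $\lambda_*=1$.
\item[(iii)] Let $N=2$ and $K=rK_1$ with $\rho>\rho_c$. If $r$ is large enough, then almost surely every solution whose initial datum has bounded support vanishes outside a fixed bounded set for all time.
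\end{enumerate}
\end{theo}

\subsection{Stability in an arbitrary landscape}
The main tool is deterministic.

\begin{de}
An \emph{invasion with source} $\Sigma$, where $\Sigma\subset\Omega$ is Borel, is a $C^1$ curve $(u(t))_{t\ge0}$ of Borel functions with $0\le u\le1$ and $\partial_tu\ge0$ in $\Omega$, such that \eqref{P} holds in $\Omega\setminus\Sigma$ and $u(0,\cdot)=0$ in $\Omega\setminus\Sigma$.
\end{de}

\begin{theo}\label{T:stab}
There is $C=C(N,J,f)$ with the following property. In any landscape, let $u$ be an invasion with source $\Sigma$. For $t\ge t_0\ge0$, let $v$ take values in $[0,1]$, solve \eqref{P} in $\Omega\setminus\Sigma$ and equal $u$ in $\Sigma$. Then
\[
\|v(t)-u(t)\|_\infty\le e^{C\sqrt{1+t-t_0}}\,\|v(t_0)-u(t_0)\|_\infty\quad\text{for all }t\ge t_0.
\]
\end{theo}

Gr\"onwall's lemma only gives $e^{C(t-t_0)}$. The usual way to do better requires a lower bound on $\partial_tu$ wherever $u$ is away from $0$ and $1$. There is no such bound in a landscape with pockets.

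\subsection{The role of the distance}
The last result proves \cite[Conjecture 2.12]{BC} for the geodesic distance. We do not address the variant, mentioned there in parentheses, for other distances.

\begin{theo}\label{T:conj}
Suppose that $J>0$ in $[0,1)$ and $\int_0^1f>0$. There is $m_J>0$, depending only on $N$ and $J$, such that if $\max f'<m_J$, the following holds for some compact $K$ with connected complement. The assumptions of \cite[Theorem 2.1]{BC} are satisfied for both the Euclidean and the geodesic distance. The large time limit of the entire solution constructed there is identically $1$ for the first, and takes its values in $(0,1)$ for the second.
\end{theo}

\subsection{Some open problems}
We do not treat the Laplacian. For anisotropic landscapes we obtain the shape $\W$, but not the evolution of general sets. For obstacles of a fixed size, we do not know whether the invasion has a speed at every density at which it is not blocked.

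\subsection{Organization of the paper}
Section~\ref{S:cauchy} collects comparison principles and radial barriers. Section~\ref{S:apriori} contains the estimates on invasions and proves Theorem~\ref{T:stab}. In Section~\ref{S:seed} we find the asymptotic shape of a special family of solutions. In Section~\ref{S:super} we show that no other solution is faster. Section~\ref{S:level} proves Theorems~\ref{T:shape} and~\ref{T:huy}. Sections~\ref{S:poisson} and~\ref{S:dist} prove Theorems~\ref{T:poisson} and~\ref{T:conj}. A percolation lemma is left to the Appendix.

\section{The Cauchy problem}\label{S:cauchy}

We extend $f$ linearly outside $[0,1]$ as a $C^{1,1}$ function and set
\[
\Lambda:=\|J\|_\infty|B_1|\ge1,\qquad A:=1+\|f'\|_\infty,\qquad M:=1+\mathrm{Lip}(f').
\]
We fix $\gamma\in(0,1]$ and $\theta_0>0$ such that $f'\le-\gamma$ outside $(2\theta_0,1-2\theta_0)$. The kernel $k$ is symmetric, vanishes for $|x-y|\ge1$, and satisfies $\mathcal J\le\Lambda$. If $B_1(x)\subset\Omega$, then $Lu(x)=L_0u(x):=\Jr*u(x)-u(x)$. Since $L$ is a bounded operator, the Cauchy problem is globally well posed.

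\subsection{Some comparison principles}

\begin{lemma}\label{L:comp}
Let $\tau:\Omega\to[0,T]$ be Borel and $\D:=\{(t,x);\ 0\le t<\tau(x)\}$. Let $w$ and $V$ be bounded Borel functions, with $w$ Lipschitz in $t$. Suppose that, for each $x$, $\partial_tw\le Lw+Vw$ for a.e.\ $t<\tau(x)$, and that $w(0,x)\le0$ if $\tau(x)>0$. Suppose also that $w(t,y)\le0$ whenever $(t,y)\notin\D$, $(t,x)\in\D$ and $|x-y|<1$. Then $w\le0$ in $\D$.
\end{lemma}

\begin{proof}
Let $m(t)$ be the supremum of $w_+$ over $\D$ up to time $t$. In $\D$ we have $\partial_tw_+\le(\Lambda+\|V\|_\infty)m(t)$ for a.e.\ $t$. Integrating and using Gr\"onwall's lemma gives $m=0$.
\end{proof}

As $f$ is Lipschitz, this compares sub- and supersolutions of \eqref{P}. We record two consequences. Let $\bar c:=2\Lambda+A$. If $u,v$ are solutions and $u(0)\le v(0)$ in $B_D(x)$, then comparison of $u-v$ with $e^{\bar ct+|y-x|-D}$ gives
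\begin{equation}\label{finite}
u(t,x)\le v(t,x)+e^{\bar ct-D}.
\end{equation}
Next, define $\kappa_0\in(0,\gamma]$ by $\Lambda(e^{\kappa_0}-1)=\gamma$, so that $Le^{\kappa_0|\cdot-x|}\le\gamma e^{\kappa_0|\cdot-x|}$. If $w\le B$ everywhere, with $B\ge0$, and $\partial_tw\le Lw-\gamma w$ in $[t_0,t]\times B_D(x)$, then
\begin{equation}\label{decay}
w(t,x)\le Be^{-\kappa_0D}+e^{-\gamma(t-t_0)}\sup_{B_D(x)}w_+(t_0,\cdot).
\end{equation}

\subsection{Construction of sub- and supersolutions}
The following barriers are classical, compare \cite{BHM,BCHV}.

\begin{lemma}\label{L:radial}
Let $\eta_0\in(0,c/2]$. For every small enough $\eps\in(0,\theta_0/2)$ there is $r>0$ with $\phi(r)\ge1-\eps$ such that, for all $s\ge r$, the functions $w^-:=\phi(s-|x|)-\eps$ and $w^+:=\phi(|x|-s)+\eps$ satisfy in $\R^N$
\begin{align*}
L_0w^-+f(w^-)&\ge(c-\eta_0)\phi'(s-|x|)+\gamma\eps/2,\\
L_0w^++f(w^+)&\le(c+\eta_0)\phi'(|x|-s).
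\end{align*}
\end{lemma}

\begin{proof}
For small $\eps$ we have $\eta_0\phi'\pm(f(\phi)-f(\phi\pm\eps))\ge\gamma\eps$ in $\R$. Indeed, $\phi'$ is bounded below where $\theta_0\le\phi\le1-\theta_0$, and elsewhere we use $f'\le-\gamma$. By \eqref{wave}, it remains to check that $L_0w^\pm-(J_1*\phi-\phi)(\pm(|x|-s))\to0$ uniformly as $s\to\infty$. If $|x|\ge s/2$, this follows from $|x+y|=|x|+y\cdot x/|x|+O(1/s)$ for $|y|\le1$. If $|x|<s/2$, all the values of $\phi$ involved tend to the same limit.
\end{proof}

We call $\psi(x):=(\phi(r-|x|)-\eps)_+$ the \emph{seed}, and set $\psi_z:=\psi(\cdot-z)$ and $c_1:=c-\eta_0$. We take $\eta_0=c/2$ except in Section~\ref{S:poisson}. The seed is supported in some $\overline{B_{r_0}}$, and
\[
1-\theta_0<1-2\eps\le\psi(0)=\max\psi<1.
\]
Let $z(t)$ be a curve of speed at most $c_1$ staying at distance more than $r_0+1$ from $K$. Then $\psi_{z(t)}$ is a subsolution of \eqref{P}: apply Lemma~\ref{L:radial} where it is positive, and note that $L\psi_{z(t)}\ge0$ where it vanishes. We refer to comparison with this subsolution as \emph{moving the seed}.

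In particular, if $\dist(z,K)>r_0+1$, the solution $u^z$ with initial datum $\psi_z$ is nondecreasing in time. It is thus an invasion with source $\overline{B_{r_0}(z)}$.

\section{A priori bounds for invasions}\label{S:apriori}

In this section the landscape is arbitrary, and $C$ depends only on $N$, $J$ and $f$.

\subsection{Slow motion implies stability}
It is classical that a steady state approached by increasing subsolutions is weakly stable from below. The next lemma is a quantitative version, valid at every time. It uses no Harnack inequality, and none is available here.

\begin{lemma}\label{L:form}
Let $u$ be an invasion with source $\Sigma$, let $t\ge0$ and $\ell\ge1$, and set
\[
V:=f'(u(t))-\frac{M+\Lambda}{\ell}-e^\ell\,\partial_tu(t).
\]
Then $V\le\mathcal J$ in $\Omega\setminus\Sigma$, and $\langle L\varphi+V\varphi,\varphi\rangle\le0$ for all $\varphi\in L^2(\Omega)$ vanishing in $\Sigma$.
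\end{lemma}

\begin{proof}
\step{Step 1. A family of approximate supersolutions}
Extend $u$ by $u(s):=\min\{u(0),1+s\}$ for $-2\le s\le0$. Then $Lu(s)+f(u(s))\ge0$ in $\Omega\setminus\Sigma$ for all $s\in[-2,t]$. For $s\ge0$ this quantity is $\partial_tu$. For $-1\le s\le0$, the function $u(s)$ is nonnegative and vanishes in $\Omega\setminus\Sigma$. For $s\le-1$, it is a nonpositive constant.

Put $W(s,x):=u(t,x)-u(s,x)$. This is continuous and nonincreasing in $s$, with $W(-2,x)\ge1$ and $W(t,x)=0$. By Taylor's formula,
\begin{equation}\label{W}
LW(s)+f'(u(t))W(s)\le MW(s)^2+\partial_tu(t)\quad\text{in }\Omega\setminus\Sigma.
\end{equation}

\step{Step 2. Averaging over levels}
For $a\in[0,\ell]$, let $s_x(a)$ be the largest $s$ with $W(s,x)=e^{-a}$. It is increasing in $a$ and Borel in $(x,a)$. Set
\[
m_{xy}(a):=\big|\{b\in[0,\ell];\ s_y(b)<s_x(a)\}\big|.
\]
If $m_{xy}(a)<b\le\ell$, then $s_y(b)\ge s_x(a)$, so $W(s_x(a),y)\ge e^{-b}$. Hence, including the case $m_{xy}(a)=\ell$,
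\[
W(s_x(a),y)\ge e^{-m_{xy}(a)}-e^{-\ell}.
\]
Evaluate \eqref{W} at $x\notin\Sigma$ and $s=s_x(a)$, and multiply by $e^a$. This gives
\[
f'(u(t,x))-\mathcal J(x)+\int_\Omega k(x,y)\big(e^{a-m_{xy}(a)}-e^{a-\ell}\big)\d y\le Me^{-a}+e^a\partial_tu(t,x).
\]
We average over $a\in[0,\ell]$ and use Jensen's inequality. With $\omega(x,y):=\frac1\ell\int_0^\ell(a-m_{xy}(a))\d a$, we obtain
\begin{equation}\label{omega}
V(x)-\mathcal J(x)+\int_\Omega k(x,y)e^{\omega(x,y)}\d y\le0\quad\text{for }x\in\Omega\setminus\Sigma.
\end{equation}
This contains the first assertion.

\step{Step 3. Symmetry}
The subsets $\{s_y(b)<s_x(a)\}$ and $\{s_x(a)<s_y(b)\}$ of the square $[0,\ell]^2$ are disjoint. Their areas are $\int_0^\ell m_{xy}$ and $\int_0^\ell m_{yx}$. Therefore $\omega(x,y)+\omega(y,x)\ge0$, and
\[
2\varphi(x)\varphi(y)\le e^{\omega(x,y)}\varphi(x)^2+e^{\omega(y,x)}\varphi(y)^2.
\]
Integrating against the symmetric kernel $k$ and using \eqref{omega} completes the proof.
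\end{proof}

\subsection{A bounded solution of the linearised equation}
We shall use exponential weights in the manner of Davies \cite{Davies}. Let $\zeta:=e^{-\beta|\cdot-x_0|}$ with $0<\beta\le1$, and let $w$ be bounded. By the symmetry of $k$,
\begin{equation}\label{davies}
\langle Lw,\zeta^2w\rangle-\langle L(\zeta w),\zeta w\rangle=\frac12\iint k(x,y)(\zeta(x)-\zeta(y))^2w(x)w(y)\le\Lambda\beta^2\|\zeta w\|^2,
\end{equation}
because $(\zeta(x)-\zeta(y))^2\le2(\cosh\beta-1)\zeta(x)\zeta(y)$ for $|x-y|\le1$.

\begin{prop}\label{P:corr}
Let $u$ be an invasion with source $\Sigma$ and let $\sigma\in(0,1]$. Let $P_\sigma$ solve
\begin{equation}\label{corr}
\partial_tP=LP+(f'(u)-\sigma)P+A\quad\text{in }(0,\infty)\times(\Omega\setminus\Sigma),
\end{equation}
with $P=1$ in $\Sigma$ and at $t=0$. Then $1\le P_\sigma\le C_\sigma:=e^{C/\sigma}$.
\end{prop}

\begin{proof}
The constant $1$ is a subsolution, so $P_\sigma\ge1$. Take $\ell:=2(M+\Lambda)/\sigma$ in Lemma~\ref{L:form}. Let $p\ge0$ solve, with the same data as $P_\sigma$, the damped equation
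\[
\partial_tp=Lp+(f'(u)-\sigma-e^\ell\partial_tu)p+A=Lp+(V-\sigma/2)p+A.
\]
Fix $x_0\in\Omega\setminus\Sigma$, take $\beta^2=\sigma/(4\Lambda)$ in $\zeta$, and put $\tilde p:=p\mathbf 1_{\Omega\setminus\Sigma}$ and $\varphi:=\zeta\tilde p$. In $\Omega\setminus\Sigma$ we have $Lp\le L\tilde p+\Lambda$. Thus \eqref{davies} and Lemma~\ref{L:form} give
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\varphi\|^2\le-\frac\sigma4\|\varphi\|^2+(A+\Lambda)\|\zeta\|\,\|\varphi\|.
\]
Hence $\|\varphi\|\le C\|\zeta\|/\sigma\le C\sigma^{-1-N/4}$ for all time. By the Cauchy--Schwarz inequality, $\int k(x_0,y)p(t,y)\d y$ obeys the same bound. Since $V\le\mathcal J$, it follows that
\[
\partial_tp(t,x_0)\le C\sigma^{-1-N/4}-\tfrac\sigma2\,p(t,x_0).
\]
Therefore $p\le\bar p:=C\sigma^{-2-N/4}$ everywhere.

Finally, $q:=\partial_tu\ge0$ solves $\partial_tq=Lq+f'(u)q$ in $\Omega\setminus\Sigma$, and $q\le\Lambda+A$ there. So $p+e^\ell\bar p\,\sigma^{-1}q$ is a supersolution of \eqref{corr}. It bounds $P_\sigma$ from above, and it is at most $e^{C/\sigma}$ in $\Omega\setminus\Sigma$.
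\end{proof}

Writing $\mathcal L:=\partial_t-L-f'(u)$, we have in $\Omega\setminus\Sigma$
\begin{equation}\label{LP}
\mathcal L\big(e^{2\sigma t}P_\sigma\big)=e^{2\sigma t}(\sigma P_\sigma+A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
Fix $t_1\ge t_0$. Let $\sigma:=(1+t_1-t_0)^{-1/2}$, $d:=\|v(t_0)-u(t_0)\|_\infty$ and $w:=d\,e^{2\sigma(t-t_0)}P_\sigma$. Suppose that $dC_\sigma e^{2/\sigma}\le\sigma/M$. Then $\mathcal Lw\ge\sigma w\ge Mw^2$ up to time $t_1$. So $u+w$ and $u-w$ are a super- and a subsolution in $\Omega\setminus\Sigma$, and $|v-u|\le w\le dC_\sigma e^{2/\sigma}$. In the opposite case, $|v-u|\le1\le dC_\sigma e^{2/\sigma}M/\sigma$.
\end{proof}

\subsection{Behaviour away from the obstacles}
Call a continuous solution $v:\R^N\to[0,1]$ of $L_0v+f(v)=0$ \emph{stable} if $\langle L_0\varphi+f'(v)\varphi,\varphi\rangle\le0$ for all $\varphi\in L^2$. The next lemma is a nonlocal counterpart of a theorem of Liu, Wang, Wei and Wu \cite{LWWW}. We follow their idea of producing a one-dimensional limit.

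\begin{lemma}\label{L:liouville}
The only stable solutions are $0$ and $1$.
\end{lemma}

\begin{proof}
Since $f'<1$, the equation $v-f(v)=\Jr*v$ shows that $v\in C^1$ and
\[
(1-f'(v))\nabla v=(\nabla\Jr)*v=\Jr*\nabla v.
\]
So $\nabla v$ is bounded and Lipschitz, uniformly in $v$, and the set of stable solutions is compact in $C^1_{\rm loc}$. The constant $\theta$ is not stable, as $f'(\theta)>0$. Suppose that $v$ is stable and nonconstant. Put $w:=|\nabla v|$ and
\[
H:=L_0w+f'(v)w=\Jr*|\nabla v|-|\Jr*\nabla v|\ge0.
\]
With $\zeta=e^{-\beta|\cdot|}$ and $\varphi:=\zeta w$, inequality \eqref{davies} gives
\[
0\le\int\zeta^2wH\le\langle L_0\varphi+f'(v)\varphi,\varphi\rangle+\Lambda\beta^2\|\varphi\|^2.
\]
By stability, $\int\zeta^2wH\le\Lambda\beta^2\|\varphi\|^2$. Since $\langle L_0\varphi,\varphi\rangle\le0$, we also get $\int(f'(v)+\Lambda\beta^2)\varphi^2\ge0$. For small $\beta$ this implies $0<\|\varphi\|^2\le C\int_Z\zeta^2$, where $Z:=\{\theta_0\le v\le1-\theta_0\}$. As $\zeta^2(x)\le e^{2|y|}\zeta^2(x+y)$, we deduce
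\[
\int_Z\zeta^2(x)\int e^{-3|y|}(wH)(x+y)\d y\d x\le C\int\zeta^2wH\le C\beta^2\int_Z\zeta^2.
\]
So the inner integral is at most $C\beta^2$ at some $x_\beta\in Z$. Translating by $x_\beta$ and letting $\beta\to0$, we obtain a stable solution, still called $v$, with $\theta_0\le v(0)\le1-\theta_0$ and $wH\equiv0$. It is nonconstant.

By continuity, $H=0$ on the closure of $\{w>0\}$. At a boundary point of this set we would have $\Jr*w=0$. Then $w$ would vanish near that point, because $J(0)>0$, which is absurd. Thus $w>0$ and $H=0$ everywhere. By the case of equality in the triangle inequality, the direction of $\nabla v$ is locally constant, hence constant. So $v$ is an increasing function of one variable.

Its two limits are distinct stable constants, so the upper one is $1$. Then $v\ge\psi_z$ for some $z$. Moving the seed to the origin gives $v(0)\ge\psi(0)>1-\theta_0$, a contradiction.
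\end{proof}

We deduce a bound on the width of the front, by a compactness argument in the spirit of \cite{Zprop}.

\begin{lemma}\label{L:width}
There is $r_1$, depending only on $N$, $J$, $f$ and $\psi$, with the following property. If $u$ is an invasion with source $\Sigma$, if $\dist(x,K\cup\Sigma)\ge r_1$ and if $u(t,x)\ge\theta_0$, then $u(t+r_1)\ge\psi_x$.
\end{lemma}

\begin{proof}
Suppose that this fails for $r_1=n$, with $x=0$, an invasion $u_n$ in some landscape, and a time $t_n$. For $y,y'\in B_{n-1}$, the difference $d(t):=u_n(t,y)-u_n(t,y')$ satisfies $d(0)=0$ and
\[
|d|'\le\|\nabla\Jr\|_{L^1}|y-y'|-(1-\max f')|d|.
\]
So the $u_n(t,\cdot)$ are uniformly Lipschitz in $B_{n-1}$. Since $u_n$ increases and is bounded, there is $s_n\in[t_n,t_n+n]$ with $\int_\Omega e^{-|y|}\partial_tu_n(s_n,y)\d y\le C/n$.

Along a subsequence, $u_n(s_n)\to v$ locally uniformly. Then $\partial_tu_n(s_n)\to L_0v+f(v)$ locally uniformly, and this limit must be $0$. In Lemma~\ref{L:form}, take $\varphi$ with compact support and let $n\to\infty$, then $\ell\to\infty$. This shows that $v$ is stable. As $v(0)\ge\theta_0$, Lemma~\ref{L:liouville} gives $v\equiv1$. Hence $u_n(t_n+n)\ge u_n(s_n)\ge\psi$ for large $n$, a contradiction.
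\end{proof}

\section{Solutions issued from a seed}\label{S:seed}

From here to the end of Section~\ref{S:level}, the landscape is $(R,\mu)$-porous.

\subsection{Preliminaries}
We first fix the constants, in the following order. Let
\[
\Xi:=1+3^N\frac{1-\mu}\mu,\qquad M_0:=\frac{2\sqrt N\,\Xi}{c},\qquad\mu':=\frac{\mu}{2^{N+1}\sqrt N},\qquad c_2:=\min\Big\{1,\frac{\mu'}{4M_0}\Big\}.
\]
Choose $\kappa\in(0,1]$ with $\Lambda(e^\kappa-1)(A/\gamma+1)\le A$, and set $\sigma:=\kappa c_2/2$. The constant $C_\sigma$ does not depend on the seed. We may therefore choose the seed, and a number $D$, so that
\begin{equation}\label{choice}
2\eps C_\sigma\le\sigma/M,\qquad 2C_\sigma e^{-\kappa_0D}\le1.
\end{equation}
Finally, $R_0:=4(r_0+r_1+D+3)$, and we assume $R\ge R_0$.

Let $\xi_i$ be the supremum of $|\Gamma|$ over the deficient sets $\Gamma$ whose bounding box contains $i$, with $\xi_i=0$ if there is none. Such a set lies within distance $|\Gamma|$ of $i$. By a union bound, $\xi_i$ has exponential tails. The following lemma is proved in the Appendix.

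\begin{lemma}\label{L:geo}
Almost surely, the clean sites have a unique infinite nearest-neighbour cluster $\C$, and:
\begin{enumerate}
\item[(i)] each connected component of $\Z^N\setminus\C$, called a \emph{hole}, has $\ell^\infty$-diameter at most $\xi_i$ for each of its sites $i$;
\item[(ii)] any $i,j\in\C$ are joined in $\C$ by a nearest-neighbour path with at most $\Xi|i-j|_1+3^N(\xi_i+1/\mu)$ steps;
\item[(iii)] any polygonal curve in $\R^N$ from $x\in Q_i$ to $y$ has length at least $\mu'|x-y|-R(\xi_i+2)$ inside $G:=\bigcup_{j\in\C}Q_j^2$.
\end{enumerate}
\end{lemma}

Put $G^+:=\bigcup_{j\in\C}Q_j^3$. Its points are at distance at least $R/2$ from $K$, so the seed can be moved freely within $G^+$.

From now on the landscape is fixed in an event of full probability, and $n$ is a large real parameter. Errors written $o(n)$ are uniform over points of $B_{bn}$ and times in $[0,bn]$, for each fixed $b$. By the Borel--Cantelli lemma, $\xi_i=o(n)$. We shall also use the following fact.
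\begin{equation}\label{dense}
\parbox{0.85\textwidth}{If $S\subset R\Z^N$ depends covariantly on the landscape and $\P(0\in S)>0$, then almost surely $\dist(x,S)=o(n)$.}
\end{equation}
Indeed, $S\ne\emptyset$ almost surely, by ergodicity. By the ergodic theorem, for large $m$ the lattice points at distance more than $m$ from $S$ have arbitrarily small density in $B_{2bn}$. So they cannot fill a ball of radius $\eta n$.

\subsection{Passage times}
The use of subadditivity below comes from first passage percolation \cite{Kesten}. It was applied to reaction-diffusion equations in \cite{LZ}.

For $x\in\R^N$, let $x^*$ be the nearest point of $R\C$, ties being broken lexicographically. Set
\[
T(x,y):=\inf\{t\ge0;\ u^{x^*}(t)\ge\psi_{y^*}\}.
\]
By comparison, $T(x,z)\le T(x,y)+T(y,z)$. Moving the seed along the path of Lemma~\ref{L:geo}(ii) gives
\begin{equation}\label{Tlip}
T(x,y)\le\Xi|x-y|_1/c_1+o(n)\le M_0|x-y|+o(n).
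\end{equation}
It also shows that $T(0,x)$ is integrable, since $|x^*-x|$ and $\xi_{0^*/R}$ have exponential tails.

\begin{prop}\label{P:norm}
There is a deterministic, convex, positively homogeneous function $\nu$ with $|x|/\bar c\le\nu(x)\le\Xi|x|_1/c_1\le M_0|x|$ such that, almost surely, $T(x,y)=\nu(y-x)+o(n)$.
\end{prop}

\begin{proof}
For $x\in R\Z^N$, Kingman's theorem \cite{Kingman} shows that $T(0,mx)/m$ converges almost surely and in $L^1$ as $m\to\infty$. By \eqref{Tlip} the limit $\nu(x)$ is invariant under lattice translations, hence deterministic. Taking expectations, we see that $\nu$ is subadditive and homogeneous under positive integers. The upper bound follows from \eqref{Tlip}, and the lower bound from \eqref{finite}. Thus $\nu$ extends to $\R^N$ with the stated properties. Approximating directions by finitely many rational ones and using \eqref{Tlip}, we get $T(0,y)=\nu(y)+o(|y|)$.

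Given $\eta>0$, let $S$ be the set of $x\in R\Z^N$ such that $|T(x,y)-\nu(y-x)|\le\eta|y-x|+m$ for all $y\in R\Z^N$. For large $m$ we have $\P(0\in S)>0$. By \eqref{dense} and \eqref{Tlip}, $|T(x,y)-\nu(y-x)|\le2\eta bn+o(n)$ for all $x,y\in B_{bn}$. Since $\eta$ is arbitrary, the result follows.
\end{proof}

We define $\W:=\{\nu\le1\}$.

\begin{prop}\label{P:seed}
Almost surely, for all $b,\eta>0$ there is $a>0$ such that, for all large $n$, all $z\in R\C\cap B_{bn}$ and all $t\in[0,bn]$:
\begin{enumerate}
\item[(i)] $u^z(t,x)\ge1-2\eps$ if $x\in G^+$ and $\nu(x-z)\le t-\eta n$;
\item[(ii)] $u^z(t,x)\le e^{-an}$ if $\nu(x-z)\ge t+\eta n$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), let $x\in Q_i^3$ with $i\in\C$. Apply Proposition~\ref{P:norm} to $T(z,Ri)$, and move the seed from $Ri$ to $x$.

For (ii), we first show that $u^z(t,y)>\theta_0$ implies $\nu(y-z)\le t+o(n)$. By \eqref{finite}, $|y|=O(n)$. Suppose that $y\in Q_i$ with $i\in\C$. Either $|y-z|\le r_0+r_1$, or Lemma~\ref{L:width} gives $u^z(t+r_1)\ge\psi_y$. In the second case, moving the seed gives $T(z,Ri)\le t+O(1)$, and Proposition~\ref{P:norm} applies.

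Suppose now that $y$ lies in the cubes of a hole. There $u^z(0)=0$, and the constant $\theta_0$ is a supersolution. By Lemma~\ref{L:comp} and monotonicity in time, $u^z(t,y')>\theta_0$ at some point $y'$ of a cube adjacent to the hole. The site of this cube belongs to $\C$, and $|y-y'|=o(n)$. So we are back in the first case.

Now let $\nu(x-z)\ge t+\eta n$. In the ball of radius $\eta n/(2M_0)$ about $x$, we have $u^z(0)=0$ and $u^z\le\theta_0$ up to time $t$. Thus $f(u^z)\le-\gamma u^z$ there, and \eqref{decay} gives (ii).
\end{proof}

\section{Construction of a global supersolution}\label{S:super}

We now show that no solution outruns $\W$, even if it starts with all its pockets filled.

\begin{prop}\label{P:barrier}
Almost surely, for all $a,b,\eta>0$ there is $a'>0$ such that the following holds for all large $n$. Let $x_0\in B_{bn}$ and $s,t\in[0,bn]$. If a solution $v$ satisfies $v(0)\le e^{-an}$ outside $x_0+s\W$, then $v(t)\le e^{-a'n}$ outside $x_0+(s+t+\eta n)\W$.
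\end{prop}

\begin{proof}
Let $z:=x_0^*$, $t_0:=s+\eta n/2$ and $U(t):=u^z(t_0+t)$. We write $P_\sigma(t)$ for the function of Proposition~\ref{P:corr} associated with $u^z$, taken at time $t_0+t$. We set $\mathcal L:=\partial_t-L-f'(U)$. The supersolution will be $U+\alpha+\beta$. The term $\alpha$ allows all pockets to be filled in a slowly growing region, and $\beta$ absorbs exponentially small errors.

\step{Step 1. A distance that ignores the holes}
Let $S:=(x_0+s\W)\cup Q_{z/R}$. Let $g(x)$ be the infimum, over polygonal curves from $S$ to $x$, of their length inside $G$. The function $g$ is $1$-Lipschitz, vanishes on $S$, and is constant on every ball that avoids $G$. By Lemma~\ref{L:geo}(iii), $g\ge\mu'\dist(\cdot,S)-o(n)$ in $\R^N$. With $d(t):=c_2(t+\eta n)$, the choice of $c_2$ gives
\begin{equation}\label{gnu}
g(x)\le d(t)+2\quad\Longrightarrow\quad\nu(x-z)\le s+\tfrac14(t+\eta n)+o(n).
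\end{equation}

Suppose that $g(y)\le d(t)+2$ and $\dist(y,G)\le2$. Then $B_D(y)\subset G^+$. By \eqref{gnu}, the points $y'$ of this ball satisfy $\nu(y'-z)\le t_0+t-D-\eta n/5$ for large $n$. So Proposition~\ref{P:seed}(i) gives
\begin{equation}\label{moat}
U\ge1-2\eps\quad\text{in }[t-D,t]\times B_D(y).
\end{equation}
Suppose moreover that $|y-z|>r_0+D$. In this cylinder $f'(U)\le-\gamma$ and \eqref{corr} holds. So $w:=P_\sigma-A/\gamma$ satisfies $\partial_tw\le Lw-\gamma w$ there. By \eqref{decay} and \eqref{choice},
\begin{equation}\label{Psmall}
P_\sigma(t,y)\le A/\gamma+1.
\end{equation}
The point is that this bound does not involve $C_\sigma$.

\step{Step 2. The term $\alpha$}
Define
\begin{gather*}
h(t,x):=\min\{g(x)-c_2t,\ c_2\eta n\},\qquad\alpha:=2\eps P_\sigma e^{-\kappa h},\\
\D:=\{(t,x);\ 0\le t<bn,\ g(x)>c_2t\}.
\end{gather*}
Let $(t,x)\in\D$. Then $x\notin S$, so $|x-z|\ge R/2$. Also $h(t,x)>0$, so $\alpha\le\sigma/M$ by \eqref{choice}. Equation \eqref{corr} gives
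\[
\mathcal L\alpha=(-\sigma-\kappa\partial_th)\alpha+2\eps e^{-\kappa h}(A-I),
\]
where
\[
I:=\int_\Omega k(x,y)P_\sigma(t,y)\big(e^{\kappa(h(t,x)-h(t,y))}-1\big)\d y.
\]
If $h(t,\cdot)$ is constant in $B_1(x)$, then $I=0$. If not, $B_1(x)$ meets $G$ and $g(x)\le d(t)+1$. Then \eqref{Psmall} holds for all $y\in B_1(x)$, and $I\le\Lambda(e^\kappa-1)(A/\gamma+1)\le A$.

Where $g<d(t)$ we have $-\kappa\partial_th=2\sigma$. Where $g>d(t)$ we have $\partial_th=0$ and $2\sigma\alpha\le e^{-\kappa c_2\eta n}$. Hence, for each $x$ and a.e.\ $t$ with $(t,x)\in\D$,
\begin{equation}\label{Lalpha}
\mathcal L\alpha\ge\sigma\alpha-e^{-\kappa c_2\eta n}\ge M\alpha^2-e^{-\kappa c_2\eta n}.
\end{equation}

\step{Step 3. The term $\beta$}
Let $a_1:=\min\{a,\kappa c_2\eta\}$, $\sigma':=\min\{1,a_1/(4b)\}$ and
\[
\beta:=e^{-a_1n+2\sigma't}P_{\sigma'}.
\]
For $t\le bn$ and large $n$, we have $\beta\le C_{\sigma'}e^{-a_1n/2}\le\sigma'/M$. By \eqref{LP}, $\mathcal L\beta\ge M\beta^2+e^{-a_1n}$ in $\D$. Adding \eqref{Lalpha}, we get
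\[
\mathcal L(\alpha+\beta)\ge M\alpha^2+M\beta^2\ge f(U+\alpha+\beta)-f(U)-f'(U)(\alpha+\beta).
\]
Thus $\bar u:=U+\alpha+\beta$ is a supersolution of \eqref{P} in $\D$.

\step{Step 4. Conclusion}
If $(0,x)\in\D$, then $x\notin S$, so $v(0,x)\le e^{-an}\le\beta(0,x)$. Next, let $(t,x)\in\D$ and $(t,y)\notin\D$ with $|x-y|<1$. Then $g(y)\le c_2t<g(x)$, so $\dist(y,G)\le1$ and \eqref{moat} applies. Since $h(t,y)\le0$ and $P_\sigma\ge1$, we have $\alpha(t,y)\ge2\eps$. Therefore $\bar u(t,y)\ge1\ge v(t,y)$. By Lemma~\ref{L:comp}, $v\le\bar u$ in $\D$, and by continuity up to $t=bn$.

Finally, let $\nu(x-x_0)>s+t+\eta n$. Then $\nu(x-z)\ge t_0+t+\eta n/3$, so $U(t,x)$ is exponentially small by Proposition~\ref{P:seed}(ii). By \eqref{gnu} we have $g(x)>d(t)$. Hence $v(t,x)\le\bar u(t,x)$ and $\alpha(t,x)\le e^{-\kappa c_2\eta n}$. Together with the bound on $\beta$, this proves the proposition.
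\end{proof}

\section{Large time behaviour of super-level sets}\label{S:level}

For $z\in R\C$, the increasing limit $u_\infty:=\lim_{t\to\infty}u^z(t)$ is a steady state. It does not depend on $z$, because $T$ is finite. So it depends covariantly on the landscape. By ergodicity, $\lambda_*:=\operatorname{ess\,sup}u_\infty$ is deterministic, and $\lambda_*\ge\psi(0)>\theta$.

\begin{proof}[Proof of Theorem~\ref{T:shape}]
Assertion (i) is Proposition~\ref{P:barrier} with $n=t$, $x_0=0$ and $s$ fixed.

Take $r_*>|0^*|+r_0$, so that $u\ge u^{0^*}$. Fix $\eta,m>0$. By Proposition~\ref{P:norm}, for large $t$ and all $x\in R\Z^N\cap(1-\eta)t\W$ we have $u(t-m)\ge\psi_{x^*}$. Hence
\begin{equation}\label{lower}
u(t)\ge u^{x^*}(m).
\end{equation}
The variables $e_m(x):=\int_{Q_{x/R}\cap\Omega}(u_\infty-u^{x^*}(m))$ are nonnegative, bounded and stationary, and $\mathbb E\,e_m(0)\to0$ as $m\to\infty$. By \eqref{lower} and the ergodic theorem, the upper limit in (ii) is at most a constant times $\eta+\mathbb E\,e_m(0)$. This proves (ii).

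Let $\lambda<\lambda_*$. Let $S$ be the set of $x\in R\Z^N$ such that $u^{x^*}(m)>\lambda$ on a subset of $Q_{x/R}$ of positive measure. For large $m$, $\P(0\in S)>0$. By \eqref{dense} and \eqref{lower}, every point of $t\W$ is within $o(t)$ of $E_\lambda(t)$. With (i), this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:huy}]
Almost surely, for all large $r$, the set $\W$ is the limit of $t^{-1}E_\theta(t)$ for the solution starting from $\mathbf 1_{B_r}$. So $\W$ does not depend on our choices of $R$, $\mu$ and $\psi$. By isotropy it is a ball $\overline{B_{c_*}}$.

\step{Step 1. The invaded region}
Let $x_0\in\O$. For large $n$ we have $u_n(0)\ge\psi_{(nx_0)^*}$. By Proposition~\ref{P:norm}, inequality \eqref{lower} holds for $u_n(nt)$ at the lattice points of $nB_{c_*(t-\eta)}(x_0)$. The set $X$ in (ii) is covered by finitely many balls $B_{c_*(t-\eta)}(x_0)$, so (ii) follows as above.

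\step{Step 2. An empty ball shrinks with speed at most $c_*$}
As in \cite{LZ}, we use the smoothness of $\W$ to compare the interface locally with a large expanding copy of it. Fix $\varrho_0,\eta>0$. We claim that for all small $h>0$, all $x_0$ and all $\varrho\ge\varrho_0$, the following holds with $d:=(c_*+\eta)h$. If solutions $v_n$ are exponentially small in $n$ on $nB_\varrho(x_0)$ at time $0$, then they are exponentially small on $nB_{\varrho-d}(x_0)$ at time $nh$.

Let $x\in B_{\varrho-d}(x_0)$ and $l:=2\bar ch\le\varrho_0/2$. We first find a unit vector $e$ such that
\begin{equation}\label{tangent}
B_l(x)\setminus B_\varrho(x_0)\subset\overline{B_{1-(c_*+\eta/2)h}(x+e)}.
\end{equation}
If $|x-x_0|\le\varrho/2$, the left-hand side is empty. Otherwise take $e:=(x-x_0)/|x-x_0|$. For $y$ in the left-hand side,
\[
\varrho^2\le|x-x_0|^2+2|x-x_0|\,(y-x)\cdot e+l^2,
\]
so $(y-x)\cdot e\ge d-l^2/\varrho_0$. Hence $|y-x-e|\le1-d+l^2(1/\varrho_0+1/2)$. This gives \eqref{tangent} when $h$ is small in terms of $\varrho_0$ and $\eta$.

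Let $\tilde v$ be the solution with initial datum $v_n(0)\mathbf 1_{nB_l(x)}$. By \eqref{tangent} and Proposition~\ref{P:barrier}, $\tilde v(nh)$ is exponentially small outside the closed ball of centre $n(x+e)$ and radius $n(1-\eta h/4)$. In particular it is small at $nx$, uniformly in $x$. By \eqref{finite}, $v_n(nh,nx)\le\tilde v(nh,nx)+e^{-\bar cnh}$. This proves the claim.

\step{Step 3. Conclusion}
Let $x_0$ belong to the set $X$ in (i). Choose $\varrho_0,\eta>0$ with $\varrho_0+(c_*+\eta)t\le\dist(x_0,\O)$. Then $u_n(0)=0$ in $nB_{\varrho_0+(c_*+\eta)t}(x_0)$. Apply the claim $m$ times with $h=t/m$, where $m$ is large and fixed. We find that $u_n(nt)$ is exponentially small in $nB_{\varrho_0}(x_0)$. As $X$ is compact, (i) follows.
\end{proof}

\section{Poisson landscapes}\label{S:poisson}

This section proves Theorem~\ref{T:poisson}. The landscapes in question are isotropic and mixing, hence ergodic under every lattice.

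We use a Peierls bound. Suppose that each site is marked with probability at most $p$, and that the marks are independent on each coset of $7\Z^N$. There are at most $C_N^n$ connected sets of $n$ sites containing $0$. So the probability that one of them has more than $(1-\mu)n$ marked sites is at most
\begin{equation}\label{peierls}
(2C_N)^n\,p^{(1-\mu)n/7^N}.
\end{equation}
This is at most $e^{-n}$ if $p$ is small in terms of $N$ and $\mu$.

\step{Step 1. Porosity at low density}
Given $\mu$, take $R\ge R_0$ so large that the grains lie in $B_R$. Mark the site $i$ if a Poisson point falls in $Ri+[-3R,3R]^N$. Dirty sites are marked, and $p\le\rho(6R)^N$. By \eqref{peierls}, the landscape is $(R,\mu)$-porous for small $\rho$.

\step{Step 2. Porosity below the percolation threshold}
Let $\rho<\rho_c$. By scaling, there is $\eta_1>0$ such that $K_1':=K_1+\overline{B_{3\sqrt N\eta_1}}$ is still subcritical. So the diameter of its component containing a given point has exponential tails \cite[Chapter 3]{MR}. Take $R:=\eta_1r$. The set of dirty sites then does not depend on $r$, and their closed cubes lie in $rK_1'$.

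Divide $\Z^N$ into cubic blocks of side $m$. Mark a block if some path of dirty sites starts in it and leaves the union of this block and its neighbours. The probability of a mark is at most $Cm^Ne^{-m/C}$, with $C$ independent of $m$. For large $m$, the marks have the independence required above. Fix $m$ so large that \eqref{peierls} applies to the blocks with $\mu=1/2$.

Let $\Gamma\ni0$ be connected with $|\Gamma|\ge n>(3m)^N$. It meets a connected set of at least $|\Gamma|/m^N$ blocks. Outside an event of probability $Ce^{-n/m^N}$, independent of $\Gamma$, at least half of these blocks are unmarked. For each unmarked one, $\Gamma$ has a clean site in the concentric block of side $5m$. So $\Gamma$ has at least $\mu|\Gamma|$ clean sites, where $\mu:=\frac12(5m)^{-N}$ does not depend on $r$. Theorems~\ref{T:shape} and~\ref{T:huy} apply as soon as $\eta_1r\ge R_0$.

\step{Step 3. The value of $\lambda_*$}
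The events $\{0\in\C\}$ and $\{K\cap B_l=\emptyset\}$ are decreasing and have positive probability. By the Harris--FKG inequality \cite{MR}, so has their intersection. On it, moving the seed gives $u_\infty\ge\psi(0)>\theta$ in $B_{l-r_0-2}$. Compare $u_\infty$, by \eqref{finite}, with the solution of $y'=f(y)$, $y(0)=\psi(0)$. This shows that $u_\infty$ is as close to $1$ as we wish in $B_1$ when $l$ is large. Hence $\lambda_*=1$.

\step{Step 4. The speed at low density}
Fix $\eta_0\in(0,c/2]$ and $\mu\in(0,1)$. Run the previous sections with this $\eta_0$, with $R$ large, and with $\rho$ small as in Step 1. Proposition~\ref{P:norm} gives $1/c_*=\nu(e_1)\le\Xi/(c-\eta_0)$.

For the opposite bound, let $z:=0^*$ and $u:=u^z$. Set $\tau(x):=R/(c+2\eta_0)$ if $x$ lies in the cube of a clean site, and $\tau(x):=1$ otherwise. We claim that, if $R$ is large and $|x-z|\ge2R$, then
\begin{equation}\label{onestep}
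u(t_0)<\eps\text{ in }B_R(x)\quad\Longrightarrow\quad u(t_0+\tau(x),x)<\eps.
\end{equation}
Choose $D'$ with $e^{-\kappa_0D'}<\eps$, and $r'\ge r$ with $\phi(D'-r')\le\eps$, where $r$ is as in Lemma~\ref{L:radial}. In the clean case we compare $u$ in $B_R(x)$ with the supersolution
\[
\phi\big(|y-x|-R+r'+(c+\eta_0)(t-t_0)\big)+\eps,
\]
which is at least $1$ outside $B_R(x)$. In the dirty case we use \eqref{finite}. For large $R$, both give $u\le2\eps\le\theta_0$ in $B_{D'}(x)$ at time $t_0+\tau(x)$, hence at all earlier times. Since $u(0)=0$ in this ball, \eqref{decay} yields \eqref{onestep}.

Now let $u(t,x)\ge\eps$. Applying \eqref{onestep} backwards, we find points $x=x_0,\dots,x_m$ with
\[
|x_{j+1}-x_j|<R,\qquad|x_m-z|<2R,\qquad\sum_{j<m}\tau(x_j)\le t.
\]
The number $m'$ of indices $j<m$ with $x_j$ in a clean cube is at most $(c+2\eta_0)t/R$. The sites visited by $x_0,\dots,x_{m-1}$ form a connected set that comes within bounded distance of $z/R$. By the definition of $\xi$, at most $\frac{1-\mu}\mu m'+O(1)$ of them are dirty. Jumping from the first to the last visit of each dirty cube, we get
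\[
|x-z|\le Rm'\Big(1+(1+\sqrt N)\frac{1-\mu}\mu\Big)+O(1).
\]
By Theorem~\ref{T:shape}(iii), $c_*\le(c+2\eta_0)\big(1+(1+\sqrt N)\frac{1-\mu}\mu\big)$. Taking $\eta_0$ close to $0$ and $\mu$ close to $1$ in both bounds, we conclude that $c_*\to c$ as $\rho\to0$.

\step{Step 5. Blocking in the plane}
Let $N=2$ and $\rho(1-1/r)^2>\rho_c$. The discs with the same centres and radius $r-1$ are supercritical. So the complement $\Omega'$ of their union has only bounded components \cite[Chapter 4]{MR}. If $x\in\Omega$, then $B_1(x)\subset\Omega'$. Hence $k(x,y)=0$ when $x,y\in\Omega$ lie in different components of $\Omega'$, and a bounded subset of $\Omega$ meets only finitely many components. A solution stays zero in every component where it is initially zero. This proves (iii).\qed

\section{On the impact of the distance}\label{S:dist}

\begin{proof}[Proof of Theorem~\ref{T:conj}]
The obstacle is a flask with thin walls. For small $h>0$, define the chamber $\mathcal H:=(-1,0)\times(-\frac12,\frac12)^{N-1}$, the neck $\mathcal N:=[0,1]\times(-h,h)^{N-1}$, and
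\[
K:=\Big([-1-h,h]\times[-\tfrac12-h,\tfrac12+h]^{N-1}\ \cup\ [0,1]\times[-2h,2h]^{N-1}\Big)\setminus(\mathcal H\cup\mathcal N).
\]
Then $|K|+|\mathcal N|=O(h)$, and $\Omega$ is a connected Lipschitz domain.

\step{Step 1. The assumptions of \cite{BC}}
Both distances are bounded by a constant times $|x-y|$. As $J$ is Lipschitz and positive near $0$, this gives the $J$-covering property and the continuity and Besov conditions of \cite{BC}. For each $x\in\Omega\setminus\mathcal N$, an orthant of $B_{1/4}(x)$ lies in $\Omega$. Each point of $\mathcal N$ is joined to $0$ or to $e_1$ by a segment in $\Omega$ of length at most $5/8$. At each of these two points, a half-ball of radius $1/4$ lies in $\Omega$. So, for both distances,
\[
\inf\mathcal J\ge m_J:=2^{-N}|B_{1/4}|\min_{[0,7/8]}J>\max f'.
\]
Thus \cite[Theorem 2.1]{BC} applies. It gives an entire solution $u$ with $u-\phi(x_1+ct)\to0$ uniformly as $t\to-\infty$. Its large time limit $u_\infty$ is a continuous positive steady state that tends to $1$ at infinity.

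\step{Step 2. The Euclidean distance}
For $w^-$ as in Lemma~\ref{L:radial}, $|Lw^--L_0w^-|\le\|J\|_\infty|K|\le\gamma\eps/2$ if $h$ is small. So the seed can be moved anywhere, across $K$ included. Since $u_\infty\ge\psi_z$ for large $|z|$, we get $u_\infty\ge\psi(0)>\theta$ in $\Omega$. Comparison with $y'=f(y)$ gives $u_\infty\equiv1$.

\step{Step 3. The geodesic distance}
Let $w:=\theta_0$ in $\mathcal H$ and $w:=1$ elsewhere. A path from $\mathcal H$ to $\Omega\setminus(\mathcal H\cup\mathcal N)$ runs through the whole neck, so its length exceeds $1$. Hence, for small $h$,
\[
Lw+f(w)\le\|J\|_\infty|\mathcal N|+f(\theta_0)<0\quad\text{in }\mathcal H.
\]
Elsewhere $Lw+f(w)\le0$ trivially. Since $u(t)\le w$ for very negative $t$, we get $u_\infty\le\theta_0$ in $\mathcal H$. The set $\{u_\infty=1\}$ is closed, and it is open by the equation. It is therefore empty.
\end{proof}

\begin{remark}
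Step 3 does not use the smallness of $f'$, and it remains valid if other obstacles are added. So, for the geodesic distance and randomly rotated flasks as grains in Theorem~\ref{T:poisson}(i), we have $u_\infty\le\theta_0$ on a set of positive density. Thus $u_\infty$ cannot be replaced by $1$ in Theorems~\ref{T:shape} and~\ref{T:huy}.
\end{remark}

\appendix
\section{The geometry of a porous landscape}

We prove Lemma~\ref{L:geo}. The detours in Step 2 follow a standard idea, see \cite{AP}.

\step{Step 1. The holes}
Let $F$ be a connected component of the dirty sites. Its finite connected subsets are deficient. So $F$ is finite, and $|F|\le\xi_i$ for every $i$ in its bounding box. Let $\widehat F$ be the complement of the infinite nearest-neighbour component of $\Z^N\setminus F$. Let $\partial F$ be the set of sites outside $\widehat F$ that are adjacent to $F$. These sites are clean, and $|\partial F|\le3^N|F|$. By \cite[Lemma 2.23]{Kesten}, see also \cite{Timar}, $\partial F$ is nearest-neighbour connected.

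Any site $j\notin\widehat F$ adjacent to some $i\in\widehat F$ belongs to $\partial F$. Indeed, a shortest nearest-neighbour path from $i$ to $j$ must meet $F$, and all its sites other than $j$ are adjacent to $j$.

It follows that another dirty component $F'$ either lies in $\widehat F$, and then $\widehat{F'}\subset\widehat F$, or avoids $\widehat F\cup\partial F$. The latter set is nearest-neighbour connected. So, if neither of $\widehat F$ and $\widehat{F'}$ contains the other, then $\widehat{F'}$ avoids $\widehat F\cup\partial F$. The sets $\widehat F$ containing a site $i$ have diameter at most $\xi_i$, so each lies in a maximal one.

Let $\C$ be the complement of the union of the maximal sets $\widehat F$. These sets are connected and pairwise non-adjacent, so they are the components of $\Z^N\setminus\C$. Moreover $\partial F\subset\C$ for each of them. This proves (i). The sites of $\C$ are clean, and no site of a hole is joined to infinity by a clean nearest-neighbour path. Together with (ii), this identifies $\C$ as the unique infinite cluster.

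\step{Step 2. Proof of (ii)}
Take a shortest nearest-neighbour path from $i$ to $j$ in $\Z^N$. If it enters a hole $\widehat F$, it meets $F$. The union of the path and of these sets $F$ is connected, contains $i$, and has at most $|i-j|_1+1$ clean sites. Either it has at most $\xi_i$ sites, or it is not deficient. In both cases
\[
\sum|F|\le\xi_i+\frac{1-\mu}\mu\big(|i-j|_1+1\big).
\]
For each hole in turn, replace the part of the path between the first entrance and the last exit by a simple path in $\partial F$. This adds at most $3^N\sum|F|$ steps, which gives (ii).

\step{Step 3. Proof of (iii)}
We may assume that $|x-y|_\infty\ge2R$, since otherwise the bound is negative. Let $y\in Q_j$, and let $S$ be the connected set of sites whose cubes meet the curve. Let $\Gamma$ be the union of $S\cap\C$ and of the sets $F$ such that $\widehat F$ is a hole meeting $S$. By Step 1, $\Gamma$ is connected and its bounding box contains $S$. Its clean sites are those of $S\cap\C$. Since $|\Gamma|\ge|i-j|_\infty$, the definition of $\xi_i$ gives
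\[
|S\cap\C|\ge\mu\big(|i-j|_\infty-\xi_i\big).
\]
For each $i'\in S\cap\C$, the curve meets $Q_{i'}$ and is not contained in $Q_{i'}^2$. So it has length at least $R/2$ in $Q_{i'}^2$. Each point lies in at most $2^N$ of these cubes. The length inside $G$ is therefore at least $2^{-N-1}\mu(|x-y|_\infty-R-R\xi_i)$, which proves (iii).\qed

\end{document}
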